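\documentclass[leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\liu}{\mathfrak{u}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\mup}{\mu_\liep}
\newcommand{\la}{\lambda}
\newcommand{\scalo}{\langle\cdot,\cdot\rangle}
\newcommand{\limt}{\lim_{t\to+\infty}}

\title[A short proof of the Hilbert--Mumford criteria]{A short proof of the Hilbert--Mumford criteria for real reductive Lie groups}
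\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a real reductive group $G$ act on a real submanifold $X$ of a K\"ahler manifold, with gradient map $\mup:X\to\liep$. Biliotti and Windare showed that, if the action is energy complete, semistability and polystability are detected by maximal weights and by one-parameter subgroups. We give a short proof of these results under the same hypotheses. One maximal choice produces the one-parameter subgroup, and Brouwer's fixed point theorem produces the zero of $\mup$. The proof needs no Kempf--Ness function, no slice theorem and no geometry of $G/K$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the numerical criteria for semistability and polystability of real reductive group actions. Such criteria originate in Mumford's work \cite{MFK}. For complex reductive groups acting on K\"ahler manifolds they are due to Mundet i Riera \cite{M1,M2} and Teleman \cite{T}, among others, and \cite{GRS} gives an account based on gradient flows. We work with the gradient maps of Heinzner, Schwarz and St\"otzel \cite{HSS}. Thus $G=K\exp(\liep)$ is a compatible subgroup of a complex reductive group acting on a K\"ahler manifold $Z$, and $X\subset Z$ is a $G$-invariant real submanifold with gradient map $\mup:X\to\liep$. The problem is to decide whether an orbit $G\cdot x$, or its closure, meets $\mup^{-1}(0)$, using the maximal weights
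\[
\la(x,\beta)=\limt\langle\mup(\exp(t\beta)x),\beta\rangle,\qquad\beta\in\liep .
\]

Biliotti and Zedda \cite{BZ} treated compact $X$. Biliotti and Windare \cite[Theorems 4.4 and 4.6]{BW} solved the problem for all energy complete actions, a class modelled on that of \cite{T}. They proved that $x$ is semistable exactly when $\la(x,\cdot)\geq0$. They also proved that $x$ is polystable exactly when, in addition, the directions of weight zero are those along which $x$ converges within its orbit. Later they obtained a different polystability criterion, under a growth condition instead of completeness \cite{BW2}.

We reprove the two theorems of \cite{BW} (Theorems \ref{semistable} and \ref{polystable}) and their versions for one-parameter subgroups (Corollary \ref{hm}). The statements are not new. The proof is simpler in three respects.

First, in \cite{T,BZ,BW,BW2} a zero of the momentum or gradient map is found by minimizing the Kempf--Ness function, which has to be constructed and shown to be proper. We only observe that positive weights make the vector field $\xi\mapsto\mup(\exp(\xi)y)$ point outwards on a large sphere, so that it has a zero inside (Lemma \ref{brouwer}).

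Second, \cite{BW} descends through a chain of compatible subgroups acting on fixed point submanifolds, once for each theorem. We make one maximal choice, and never change the group or the manifold. This degenerates $x$ to a polystable point along a single direction of weight zero (Proposition \ref{key}). The hard halves of both theorems and of the corollary follow at once.

Third, the converse halves come from one consequence of the Iwasawa decomposition (Lemma \ref{transport}). This makes the distance estimate behind the moment-weight inequality in \cite{BW} unnecessary, and likewise the computation in \cite[Lemma 4.5]{BW}.

Several ideas are borrowed. Lemma \ref{fixed} is standard. Lemma \ref{twostep} is \cite[Lemma 4.1]{BW}, which follows Bruasse and Teleman \cite{BT}, and we use the direction $\beta+\epsilon\alpha$ as these authors do. Lemma \ref{transport} is the parabolic invariance of weights found in \cite{T,BW}; in the projective case this route to the moment-weight inequality is classical, cf.\ \cite{N}. All three lemmas are proved below. Working in the centralizer of a subalgebra of the stabilizer, orthogonally to its center, comes from \cite[\S1.2]{T}. Tori of maximal dimension are used for polystability in \cite{M2,BW2}. Degree arguments were used to balance measures by Hersch \cite{H}, Bourguignon, Li and Yau \cite{BLY}, and Biliotti and Ghigi \cite{BG}. Our contribution is to combine such an argument with the maximal choice in Proposition \ref{key}. Beyond the basic properties of $\mup$, the only results quoted in the proof are the Iwasawa decomposition and Brouwer's theorem.

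Section \ref{prelim} sets up the notation and deals with fixed points and limits. Section \ref{weights} contains two lemmas on maximal weights. Section \ref{main} proves the criteria. Section \ref{final} adds the criterion for stable points.

\section{Preliminaries}\label{prelim}

\subsection{Compatible subgroups and parabolic subgroups}
Let $U$ be a compact Lie group with Lie algebra $\liu$ and complexification $U^\C$. Let $G\subset U^\C$ be a closed subgroup which is \emph{compatible}: $G=K\exp(\liep)$, where $K=G\cap U$ and $\liep=\lieg\cap\ii\liu$. Then $\lieg=\liek\oplus\liep$ and $[\liep,\liep]\subset\liek$. Fix a real $\Ad(U^\C)$-invariant symmetric bilinear form $\scalo$ on $\liu^\C$ which is negative definite on $\liu$, is positive definite on $\ii\liu$, and makes these subspaces orthogonal. It gives a Euclidean norm on $\liep$. We write $G^\beta$ for the centralizer of $\beta\in\liep$ in $G$, and $H^o$ for the identity component of a group $H$.

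\begin{lemma}\label{iwasawa}
Let $\beta\in\liep$ and $g\in G$. There is $h\in Kg$ such that $\exp(t\beta)h\exp(-t\beta)$ converges, as $t\to+\infty$, to an element $h_0\in(G^\beta)^o$.
\end{lemma}
\begin{proof}
Take a maximal Abelian subalgebra $\lia\subset\liep$ containing $\beta$, and choose positive restricted roots which are all $\leq0$ on $\beta$. Let $\lien$ be the sum of their root spaces. Since $G=KG^o$, the Iwasawa decomposition of $G^o$ \cite[Proposition 7.31]{Kn} gives $G=K\exp(\lia)\exp(\lien)$. So $Kg$ contains some $h=\exp(\alpha)\exp(\nu)$ with $\alpha\in\lia$ and $\nu\in\lien$. The required limit is $\exp(\alpha)\exp(\nu_0)$, where $\nu_0$ is the component of $\nu$ in $\ker\operatorname{ad}(\beta)$.
\end{proof}

\subsection{Gradient map}
Let $U^\C$ act holomorphically on a K\"ahler manifold $(Z,\omega)$. Suppose that $\omega$ is $U$-invariant and that $\mu:Z\to\liu^*$ is an equivariant momentum map. Let $X\subset Z$ be a $G$-invariant locally closed real submanifold, with the induced metric. Limits of trajectories and closures of orbits are taken in $X$. We write $\xi_X$ for the vector field generated by $\xi\in\lieg$.

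The \emph{gradient map} $\mup:X\to\liep$ is defined by
\[
\mup^\beta(x):=\langle\mup(x),\beta\rangle=\mu(x)(-\ii\beta),\qquad\beta\in\liep .
\]
The defining properties of $\mu$ say that $\mup$ is $K$-equivariant and that $\operatorname{grad}\mup^\beta=\beta_X$.

\begin{lemma}\label{fixed}
Let $\beta\in\liep$ and $y\in X$ satisfy $\beta_X(y)=0$. Then for every $w\in(G^\beta)^o\cdot y$,
\[
\beta_X(w)=0,\qquad\mup^\beta(w)=\mup^\beta(y),\qquad[\mup(w),\beta]=0 .
\]
\end{lemma}
\begin{proof}
The first equality holds because $G^\beta$ commutes with $\exp(\R\beta)$. Hence $d\mup^\beta$ vanishes along the connected orbit $(G^\beta)^o\cdot y$, which gives the second. For the third, put $\kappa=[\mup(w),\beta]\in\liek$. By $K$-equivariance,
\[
0=d\mup^\beta(\kappa_X(w))=\langle[\kappa,\mup(w)],\beta\rangle=\langle\kappa,\kappa\rangle,
\]
so $\kappa=0$.
\end{proof}

\begin{lemma}\label{twostep}
Let $\alpha,\beta\in\liep$ commute. Suppose that $\exp(t\beta)x\to y$ and $\exp(t\alpha)y\to z$ as $t\to+\infty$. Then $\exp(t(\beta+\epsilon\alpha))x\to z$ for all small $\epsilon>0$.
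\end{lemma}
\begin{proof}
Both $\alpha_Z$ and $\beta_Z$ vanish at $z$. Since $(\ii\xi)_Z=J\xi_Z$, the compact torus $T=\overline{\exp(\ii\R\alpha+\ii\R\beta)}\subset U$ fixes $z$. We linearize its action by Bochner's averaging. Take a holomorphic chart $\psi$ of $Z$ with values in $T_zZ$, such that $\psi(z)=0$ and $d\psi_z=\mathrm{id}$. Then $\int_T(d\tau_z)^{-1}\circ\psi\circ\tau\,d\tau$ is a $T$-equivariant holomorphic chart near $z$. Diagonalizing $T$ and applying $J$, we obtain a coordinate ball $B\subset Z$ centered at $z$ on which
\[
\alpha_Z(w)=(a_jw_j)_j,\qquad\beta_Z(w)=(b_jw_j)_j,\qquad a_j,b_j\in\R .
\]

Choose $s$ so large that the forward $\alpha$-trajectory of $v=\exp(s\alpha)y$ stays in $B$. As $\exp(t\beta+s\alpha)x\to v$, we can then choose $r$ so that the forward $\beta$-trajectory of $w=\exp(r\beta+s\alpha)x$ stays in $B$. In coordinates,
\[
e^{tb_j}w_j\to v_j,\qquad e^{ta_j}v_j\to0 .
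\]
If $w_j\neq0$, it follows that either $b_j<0$, or else $b_j=0$, $v_j=w_j$ and $a_j<0$. In both cases $b_j+\epsilon a_j<0$ for small $\epsilon>0$. So the integral curve $(e^{t(b_j+\epsilon a_j)}w_j)_j$, $t\geq0$, stays in $B$, and $\exp(t(\beta+\epsilon\alpha))w\to z$. Now apply $\exp(-r\beta-s\alpha)$, which fixes $z$.
\end{proof}

\section{Stability and Maximal Weight Function}\label{weights}

Our definitions are those of \cite{BW}.

\begin{definition}
A point $x\in X$ is \emph{semistable} if $\mup$ has a zero on $\overline{G\cdot x}$, and \emph{polystable} if $\mup$ has a zero on $G\cdot x$. It is \emph{stable} if it is polystable and its isotropy algebra $\lieg_x$ is conjugate to a subalgebra of $\liek$.
\end{definition}

\subsection{Maximal Weight Function}
For $\beta\in\liep$, the function $t\mapsto\mup^\beta(\exp(t\beta)x)$ has derivative $\|\beta_X(\exp(t\beta)x)\|^2$, so it is nondecreasing. Its limit at $+\infty$ is the \emph{maximal weight}
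\begin{equation}\label{energy}
\la(x,\beta)=\mup^\beta(x)+\int_0^{+\infty}\|\beta_X(\exp(t\beta)x)\|^2\,dt\ \in\ \R\cup\{+\infty\}.
\end{equation}
If $y=\limt\exp(t\beta)x$ exists, then by continuity $\exp(\R\beta)$ fixes $y$ and
\begin{equation}\label{atlimit}
\la(x,\beta)=\mup^\beta(y).
\end{equation}

\begin{lemma}\label{brouwer}
Let $y\in X$, and let $V\subset\liep$ be a linear subspace such that $F(\xi):=\mup(\exp(\xi)y)$ lies in $V$ for all $\xi\in V$. If $\la(y,\alpha)>0$ for all $\alpha\in V\setminus\{0\}$, then $F$ has a zero in $V$.
\end{lemma}
\begin{proof}
We may assume $V\neq\{0\}$. Let $S$ be the unit sphere of $V$. The open sets $\{\alpha\in S:\langle F(t\alpha),\alpha\rangle>0\}$, $t>0$, increase with $t$ and cover $S$. By compactness there is $R>0$ such that $\langle F(\xi),\xi\rangle>0$ whenever $\|\xi\|=R$. If $F$ had no zero, then by Brouwer's theorem the map $\xi\mapsto-RF(\xi)/\|F(\xi)\|$ would fix a point $\xi$ of the closed ball of radius $R$ in $V$. This point would satisfy $\|\xi\|=R$ and $\langle F(\xi),\xi\rangle<0$, a contradiction.
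\end{proof}

\begin{lemma}\label{transport}
Let $\beta\in\liep$ and $g\in G$, and suppose that $y=\limt\exp(t\beta)x$ exists. Then there is $x'\in K\cdot gx$ with
\[
\la(x',\beta)=\la(x,\beta)\qquad\text{and}\qquad\limt\exp(t\beta)x'\in G\cdot y .
\]
In particular, the moment-weight inequality holds:
\begin{equation}\label{mw}
\la(x,\beta)\geq-\|\beta\|\,\|\mup(gx)\| .
\end{equation}
\end{lemma}
\begin{proof}
Take $h$ and $h_0$ from Lemma \ref{iwasawa}, and put $x'=hx$. Then
\[
\exp(t\beta)x'=\bigl(\exp(t\beta)h\exp(-t\beta)\bigr)\exp(t\beta)x\longrightarrow h_0y .
\]
By \eqref{atlimit} and Lemma \ref{fixed}, $\la(x',\beta)=\mup^\beta(h_0y)=\mup^\beta(y)=\la(x,\beta)$. Since $\la(x',\beta)\geq\mup^\beta(x')$ and $\|\mup(x')\|=\|\mup(gx)\|$, we get \eqref{mw}.
\end{proof}

\subsection{Energy completeness}
\begin{definition}
The action of $G$ on $X$ is \emph{energy complete} if $\limt\exp(t\beta)x$ exists for all $x\in X$ and $\beta\in\liep$ for which the integral in \eqref{energy} is finite.
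\end{definition}
For such an action the limit exists whenever $\la(x,\beta)\leq0$. This is the only consequence of energy completeness that we use.

\section{Analytic semistability and Polystability}\label{main}

Throughout this section the action is energy complete.

\begin{definition}
A point $x\in X$ is \emph{analytically semistable} if $\la(x,\beta)\geq0$ for all $\beta\in\liep$. It is \emph{analytically polystable} if moreover, for every $\beta\in\liep$,
\[
\la(x,\beta)=0\iff\limt\exp(t\beta)x\text{ exists and lies in }G\cdot x .
\]
\end{definition}

Both criteria rest on the following proposition.

\begin{proposition}\label{key}
Let $x\in X$ be analytically semistable. Then there are commuting $\beta,\xi\in\liep$ such that $\la(x,\beta)=0$ and the point $y=\limt\exp(t\beta)x$ satisfies $\mup(\exp(\xi)y)=0$.
\end{proposition}
\begin{proof}
Consider pairs $(\lia,\beta)$, where $\lia\subset\liep$ is an Abelian subalgebra and $\beta\in\lia$. Call a pair \emph{admissible} if
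\[
y=\limt\exp(t\beta)x\ \text{ exists},\qquad\exp(\lia)\text{ fixes }y,\qquad\mup(y)\perp\lia .
\]
The pair $(\{0\},0)$ is admissible. Choose an admissible pair with $\dim\lia$ maximal. By \eqref{atlimit}, $\la(x,\beta)=0$. Put
\[
V=\{\xi\in\liep:\ [\xi,\lia]=0,\ \xi\perp\lia\}.
\]
Applying Lemma \ref{fixed} to each element of $\lia$, we find that for all $\xi\in V$,
\begin{equation}\label{inV}
\exp(\lia)\text{ fixes }\exp(\xi)y\qquad\text{and}\qquad\mup(\exp(\xi)y)\in V .
\end{equation}
By Lemma \ref{brouwer}, it remains to show that $\la(y,\alpha)>0$ for all $\alpha\in V\setminus\{0\}$.

Suppose that $\la(y,\alpha)\leq0$ for such an $\alpha$. Then $z=\limt\exp(t\alpha)y$ exists. Passing to the limit in \eqref{inV}, we see that $\exp(\lia\oplus\R\alpha)$ fixes $z$ and that $\mup(z)\perp\lia$. By Lemma \ref{twostep}, $z=\limt\exp(t(\beta+\epsilon\alpha))x$ for some $\epsilon>0$. Hence \eqref{atlimit} gives
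\[
0\leq\la(x,\beta+\epsilon\alpha)=\langle\mup(z),\beta+\epsilon\alpha\rangle=\epsilon\langle\mup(z),\alpha\rangle=\epsilon\la(y,\alpha)\leq0 .
\]
So $\mup(z)\perp\alpha$ as well, and $(\lia\oplus\R\alpha,\beta+\epsilon\alpha)$ is admissible. This contradicts maximality.
\end{proof}

\begin{theorem}\label{semistable}
For $x\in X$ the following are equivalent:
\begin{enumerate}
\item $x$ is semistable;
\item $\inf_{g\in G}\|\mup(gx)\|=0$;
\item $x$ is analytically semistable.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ holds by continuity.

$(2)\Rightarrow(3)$. If $\la(x,\beta)<0$, then $\exp(t\beta)x$ converges, and \eqref{mw} bounds $\|\mup(gx)\|$ away from zero.

$(3)\Rightarrow(1)$. The zero $\exp(\xi)y$ given by Proposition \ref{key} lies in $\overline{G\cdot x}$.
\end{proof}

\begin{theorem}\label{polystable}
A point $x\in X$ is polystable if and only if it is analytically polystable.
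\end{theorem}
\begin{proof}
Let $x$ be analytically polystable, and take $\beta,\xi,y$ from Proposition \ref{key}. Since $\la(x,\beta)=0$, we have $y\in G\cdot x$. So $\exp(\xi)y$ is a zero of $\mup$ on $G\cdot x$.

Conversely, let $\mup(gx)=0$. By Theorem \ref{semistable}, every point of $G\cdot x$ is analytically semistable. If $\exp(t\beta)x$ converges to $y\in G\cdot x$, then $\exp(\R\beta)$ fixes $y$, and
\[
0\leq\la(x,\beta)=\mup^\beta(y)=-\la(y,-\beta)\leq0 .
\]
Now suppose that $\la(x,\beta)=0$. Then $y=\limt\exp(t\beta)x$ exists. The point $x'\in K\cdot gx$ of Lemma \ref{transport} has $\mup(x')=0$ and $\la(x',\beta)=0$. By \eqref{energy} its trajectory is constant. Therefore $x'\in G\cdot y$, that is, $y\in G\cdot x$.
\end{proof}

\begin{corollary}\label{hm}
A point $x\in X$ is semistable, respectively polystable, if and only if there are $\beta\in\liep$ and $g\in(G^\beta)^o$ such that $\limt\exp(t\beta)gx$ exists and lies in $\mup^{-1}(0)$, respectively in $G\cdot x\cap\mup^{-1}(0)$.
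\end{corollary}
\begin{proof}
The conditions are sufficient by definition. For necessity, Theorem \ref{semistable} allows us to apply Proposition \ref{key}. With $g=\exp(\xi)$ we get $\exp(t\beta)gx\to gy\in\mup^{-1}(0)$. If $x$ is polystable, then $y\in G\cdot x$ by Theorem \ref{polystable}.
\end{proof}

\section{Final Remark}\label{final}

The criterion for stable points \cite[Theorem 3.7]{BW} is an input to the proofs in \cite{BW}, but it was not needed above. It holds without energy completeness, and we include it to complete the picture.

\begin{theorem}
A point $x\in X$ is stable if and only if $\la(x,\beta)>0$ for all $\beta\in\liep\setminus\{0\}$.
\end{theorem}
\begin{proof}
Suppose that the weights are positive. Lemma \ref{brouwer} with $V=\liep$ gives $x_0\in G\cdot x$ with $\mup(x_0)=0$. Let $\kappa+\beta\in\lieg_{x_0}$, with $\kappa\in\liek$ and $\beta\in\liep$. Since $\mup$ vanishes on $K\cdot x_0$,
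\[
0=d\mup^\beta\bigl(\kappa_X(x_0)+\beta_X(x_0)\bigr)=\|\beta_X(x_0)\|^2 .
\]
So the $\beta$-trajectory of $x_0$ is constant, of weight zero. Lemma \ref{transport}, applied to $x_0$, gives $k\in K$ with $0=\la(kx,\beta)=\la(x,\Ad(k^{-1})\beta)$. Hence $\beta=0$. Thus $\lieg_{x_0}\subset\liek$, and $x$ is stable.

Conversely, let $x$ be stable. For every $y\in G\cdot x$ the form $\scalo$ is negative definite on $\lieg_y$, so $\lieg_y\cap\liep=\{0\}$. Hence for $\beta\in\liep\setminus\{0\}$ the trajectory $\exp(t\beta)x$ has no limit in $G\cdot x$. If the action is energy complete, Theorem \ref{polystable} now gives $\la(x,\beta)>0$.

For an action which is not energy complete, this last step is done by the classical argument of \cite{M1,T}. It uses the Kempf--Ness function \cite{M1}, \cite[\S1.2]{T}, whose restriction $\Phi:X\times G\to\R$ vanishes on $X\times K$ and satisfies
\[
\Phi(w,hg)=\Phi(w,g)+\Phi(gw,h),\qquad\frac{d}{dt}\Phi(w,\exp(t\alpha))=\mup^\alpha(\exp(t\alpha)w)
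\]
for $w\in X$, $g,h\in G$ and $\alpha\in\liep$. Write $x=gx_0$ with $\mup(x_0)=0$. As $\lieg_{x_0}\cap\liep=\{0\}$, the minimum $c$ of $\mup^\alpha(\exp(\alpha)x_0)$ over unit vectors $\alpha\in\liep$ is positive. By monotonicity, $\Phi(x_0,k\exp(\xi))\geq c(\|\xi\|-1)$ for all $k\in K$ and $\xi\in\liep$. For $\beta\neq0$ the curve $\exp(t\beta)g$ leaves every compact subset of $G$, so
\[
\Phi(x,\exp(t\beta))=\Phi(x_0,\exp(t\beta)g)-\Phi(x_0,g)\longrightarrow+\infty .
\]
The derivative of this function is therefore positive somewhere, and $\la(x,\beta)>0$.
\end{proof}

\end{document}
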